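# Exact Cancellation of the On-Shell $W^+W^-$ Background to $h^0\to WW^{(*)}\to\ell^+\nu\ell'^-\bar\nu$ at the LHC

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the lepton and missing-momentum distribution of every source of on-shell $W$ pairs obeys one universal differential equation, whatever the production process and the spin correlations. A Higgs boson lighter than $2M_W$ violates this equation. There are therefore bounded event weights, supported inside the detector acceptance, which average to zero on the $WW$ and top backgrounds but not on the signal. For leptons of equal azimuth we give an explicit six-bin subtraction with integer coefficients. Above $2M_W$ an integral transform recovers a narrow Higgs mass peak. The results hold to all orders in QCD, for direct leptonic decays and at leading order in the $W$ width.

## 1. Introduction

Dittmar and Dreiner [1] showed that

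$$h^0\to W^+W^-\to\ell^+\nu_\ell\,\ell'^-\bar\nu_{\ell'}\tag{1}$$

can be separated from continuum $WW$ production by cuts on the boost and the spin correlation of the $W$ pair. For a Higgs mass of 170 GeV they reached $S/B_{WW}=2$. Having no narrow peak, they estimated the mass to $\pm5$ GeV from the shape of a simulated distribution.

The Higgs boson was later found at 125 GeV, and ATLAS now measures its gluon-fusion cross section times $WW^*$ branching ratio as $12.4^{+1.3}_{-1.2}$ pb [2]. The $WW$ background is still called irreducible, and it is still subtracted with a model of how $W$ pairs are produced.

Here we prove that the on-shell part of this background can be removed without any such model. The gain is that its production uncertainty becomes exactly zero. We have performed no simulation, and we do not claim a smaller statistical error or discovery luminosity than existing analyses.

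## 2. Removing the On-Shell $WW$ Background

Current analyses normalise the background in control regions and carry it to the signal region with simulated transfer factors and shapes [2,3,4]. The transverse mass of Ref. [5] has a signal endpoint at the Higgs mass, and Ref. [6] constructs further singularity variables. In both cases a background remains under the signal.

The closest earlier idea is due to Kawabata, Shimizu, Sumino and Yokoya [7]; see also Ref. [8]. They found weights of one lepton energy whose mean vanishes for every velocity of the parent. Their parent must be scalar or unpolarised, and cuts and backgrounds are corrected by simulation. Recently Ai et al. [9] studied the kernel of the map from a production density matrix to the visible distribution. We study the range of such a map, in the spirit of John's equation for the X-ray transform [10].

To our knowledge the following results are new.

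**(1)** A single weight cancels all on-shell $W$ pairs, with arbitrary momenta and an arbitrary $9\times9$ spin density matrix, and retains a signal below $2M_W$. It can be supported in an arbitrarily small region, so cuts do not spoil it.

**(2)** Below $2M_W$, the Higgs mass is determined with no production model for either signal or background.

**(3)** For leptons of equal azimuth, the transfer factors from control bins to a signal bin are known integers.

**(4)** Above $2M_W$ there is a narrow mass peak in a linear transform of the data.

Write $m=M_W$ and let $M$ be the Higgs mass. We assume the following.

*(i)* Both background $W$ bosons are on shell and decay directly to massless leptons, without photon emission.

*(ii)* The Higgs width and the signal–background interference are negligible.

*(iii)* The lepton momenta $p_1,p_2$ and the missing transverse momentum $\boldsymbol\nu_T$ are measured exactly.

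Section 2.6 discusses departures from these assumptions. An event is described by the eight variables $(s_i,\eta_i,\phi_i,\mathbf P)$, where

$$p_i=p_{Ti}\,n_i,\qquad n_i=(\cosh\eta_i,\mathbf e_i,\sinh\eta_i),\qquad \mathbf e_i=(\cos\phi_i,\sin\phi_i),$$

$$s_i=\frac{m^2}{2p_{Ti}},\qquad \mathbf P=\mathbf p_{1T}+\mathbf p_{2T}+\boldsymbol\nu_T .$$

Let $f$ be the cross section differential in these variables, and put $F=s_1^4s_2^4f$.

An *on-shell source* is any finite measure $d\mu$ on pairs $q=(q_1,q_2)$ of $W$ momenta with $q_i^2=m^2$, together with a spin density matrix at each $q$. This includes $q\bar q\to WW$, $gg\to WW$, $t\bar t$ and $tW$. Leptons carry no colour, so parton densities, QCD corrections, hadronisation and jet vetoes change only $\mu$ and the density matrix.

For one $W$, the decay phase space is

$$\frac{d^3p}{2p^0}\,\delta(m^2-2p\cdot q)\;\propto\; s^{-2}\,\delta(s-n\cdot q)\,ds\,d\eta\,d\phi .$$

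Between polarisation vectors, the lepton tensor is proportional to

$$2p^\mu p^\nu+\tfrac12m^2g^{\mu\nu}\pm i\epsilon^{\mu\nu\alpha\beta}p_\alpha q_\beta .$$

Inserting $1=2p\cdot q/m^2$ makes this a homogeneous quadratic in $p$, which is $s^{-2}$ times a quadratic in $n$. Every on-shell source therefore gives

$$F_B=\int d\mu\;R_q(n_1,n_2)\,u_q,\qquad u_q=\delta(s_1-n_1\!\cdot q_1)\,\delta(s_2-n_2\!\cdot q_2)\,\delta^2(\mathbf P-\mathbf q_{1T}-\mathbf q_{2T}).\tag{2}$$

Here $R_q$ is a linear combination of the 100 monomials $g_j=n_1^\mu n_1^\nu n_2^\alpha n_2^\beta$, with coefficients that depend on $q$ and the spin state. We eliminate first the unknown momenta and then the unknown coefficients.

### 2.1. Eliminating the Boosts of the $W$ Bosons

For each lepton let $\mathbf e_\perp=(-\sin\phi,\cos\phi)$ and define

$$J=\partial_s\,s\,\partial_s,\qquad T=\partial_\eta^2+\partial_\phi^2-(\partial_s\,s)^2+m^2\partial_s^2,\qquad \mathbf V=\tfrac12\,\mathbf e\,T+\mathbf e_\perp\,\partial_s\,s\,\partial_\phi .$$

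Each derivative acts on everything to its right.

**Lemma 1.** The fourth-order operator

$$L=\boldsymbol\nu_T\cdot\left(\mathbf P\,J_1J_2-\mathbf V_1J_2-\mathbf V_2J_1\right)\tag{3}$$

satisfies $Lu_q=0$ for all on-shell $q_1,q_2$.

*Proof.* Consider one $W$ with rapidity $y$. Put

$$\omega=\sqrt{m^2+\mathbf q_T^2},\qquad q_\parallel=\mathbf e\cdot\mathbf q_T,\qquad q_\perp=\mathbf e_\perp\cdot\mathbf q_T .$$

Let $z=n\cdot q=\omega\cosh(\eta-y)-q_\parallel$ and $u=\delta(s-z)$. With primes denoting $\partial_s$,

$$\partial_\phi u=q_\perp u',\qquad \partial_\phi^2u=-q_\parallel u'+q_\perp^2u'',$$

$$\partial_\eta^2u=-(z+q_\parallel)u'+\left[(z+q_\parallel)^2-\omega^2\right]u''.$$

Adding the last two equations gives

$$(\partial_\eta^2+\partial_\phi^2+m^2\partial_s^2)u=(z^2u''-zu')+2q_\parallel(zu''-u').$$

Since $zu=su$ and $z$ does not depend on $s$, the first bracket is $(\partial_ss)^2u$ and the second is $Ju$. Hence $Tu=2q_\parallel Ju$. Also $\partial_ss\,\partial_\phi u=q_\perp Ju$, so

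$$\mathbf Vu=\mathbf q_T\,Ju .$$

Thus $Lu_q=\boldsymbol\nu_T\cdot(\mathbf P-\mathbf q_{1T}-\mathbf q_{2T})\,J_1J_2u_q$. This vanishes by the last delta function in (2). ∎

### 2.2. Eliminating the Spin Correlations

The operator $L$ does not annihilate $R_qu_q$. We correct this with a standard filtration argument from the theory of rings of differential operators [11]. The *symbol* of an operator, written $\operatorname{sym}$, is its highest-order part with the derivatives replaced by commuting variables $\xi$.

**Lemma 2.** There are an integer $r\ge1$ and an operator $K$ of order less than $4r$, with real-analytic coefficients, such that $D=L^r-K$ satisfies $D(g_ju_q)=0$ for all $j$ and all on-shell $q$.

*Proof.* Let $\mathcal C$ be the real algebra generated by $s_i^{\pm1}$, $e^{\pm\eta_i}$, $\cos\phi_i$, $\sin\phi_i$ and the components of $\mathbf P$. Let $\mathcal A$ be the ring of differential operators in the six lepton variables with coefficients in $\mathcal C$. It contains $L$ and multiplication by each $g_j$. Its symbols lie in the Noetherian ring $\mathcal C[\xi]$.

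Consider rows of 100 operators, such as $g=(g_j)$. The order of a row is the largest order of its entries. Its symbol is the row of their parts of that order. Define the left $\mathcal A$-module

$$\mathcal N=\{Kg+ZL:\ K\in\mathcal A,\ Z\in\mathcal A^{100}\}.$$

The symbols of its elements generate a submodule of $\mathcal C[\xi]^{100}$. By Hilbert's basis theorem, this submodule is generated by the symbols of finitely many rows $Y_\alpha=K_\alpha g+Z_\alpha L$. Let the integer $c\ge0$ bound the orders of the $K_\alpha$.

We claim that each $Y\in\mathcal N$ of order $k$ can be written as $Kg+ZL$ with $\operatorname{ord}K\le k+c$. Write $\operatorname{sym}Y=\sum x_\alpha\operatorname{sym}Y_\alpha$, with $x_\alpha$ homogeneous of degree $k-\operatorname{ord}Y_\alpha$. Choose operators $X_\alpha$ with symbols $x_\alpha$. Then $Y-\sum X_\alpha Y_\alpha$ lies in $\mathcal N$ and has lower order, while $\sum X_\alpha K_\alpha$ has order at most $k+c$. The claim follows by induction on $k$.

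Now take $r=c+1$, and let $Y=[L,[L,\dots[L,g]\dots]]$ with $r$ commutators. Each commutator with $L$ raises the order by at most three, so $\operatorname{ord}Y\le3r$. Repeated use of $LX=[L,X]+XL$ gives $L^rg=Y+Z'L$ for some row $Z'$. In particular $Y\in\mathcal N$.

By the claim, $Y=Kg+ZL$ with $\operatorname{ord}K\le3r+c=4r-1$. Therefore $(L^r-K)g=(Z+Z')L$, and Lemma 1 completes the proof. ∎

The operator $D$ depends only on $m$. We have not computed $r$ or $K$. The argument below needs only $\operatorname{sym}D=(\operatorname{sym}L)^r$.

### 2.3. Survival of the Signal

Let $\nu$ be the null vector with transverse part $\boldsymbol\nu_T$ and the rapidity of the dilepton system. Put

$$a_i=2p_i\cdot\nu,\qquad M_T^2=(p_1+p_2+\nu)^2=M_{\ell\ell}^2+a_1+a_2 .$$

This is the transverse mass of Ref. [5], and every signal event has $M_T\le M$. Call an event *regular* if $\boldsymbol\nu_T\ne0$ and $a_1a_2\ne0$. An *edge point* is a regular point of the support of the signal distribution $f_S$ at which $M_T=M$.

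For the Standard Model decay, a regular point with $M_T=M$ is an edge point whenever Higgs bosons can be produced with momentum $p_1+p_2+\nu$. To see this, give the neutrinos momenta $\nu_1=x\nu$ and $\nu_2=(1-x)\nu$ with $0<x<1$. The squared matrix element is a positive factor times $(p_2\cdot\nu_1)(p_1\cdot\nu_2)$, which is nonzero there.

If $a_1>m^2$, the choice $x=m^2/a_1$ puts one $W$ on shell, so the point is populated by the dominant $WW^*$ configuration. For $M=125$ GeV an example is $|\mathbf P|=60$ GeV, with both leptons at the azimuth of $\mathbf P$, $|\eta_1-\eta_2|=0.5$ and $p_{Ti}\simeq48.9$ GeV. There $a_1\simeq(87\ \mathrm{GeV})^2$.

**Theorem 1.** Let $M<2m$, and let $U$ be any neighbourhood of an edge point. There is a smooth real weight $w$, compactly supported in $U$, such that

$$\int w\,f_B=0\quad\text{for every on-shell source},\qquad\qquad\int w\,f_S\neq0 .\tag{4}$$

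*Proof.* Take

$$w=s_1^4s_2^4\,D^t\chi,$$

where $D^t$ is the formal transpose and $\chi$ is a test function supported in $U$. By (2) and Lemma 2, the mean of $w$ vanishes at each $q$ and for each spin state. Since $w$ is bounded, we may integrate over $\mu$. This proves the first part of (4), or equivalently $DF_B=0$.

It remains to show that $DF_S$ does not vanish in $U$. For this we evaluate the symbol of $L$ on the normal $dM_T^2$ to the edge.

*Step 1: the symbol for one lepton.* Replace $(\partial_s,\partial_\eta,\partial_\phi)$ by $(\kappa,\alpha,\beta)$. Then

$$\operatorname{sym}J=s\kappa^2,\qquad \operatorname{sym}\mathbf V=\tfrac12\mathbf e\left[\alpha^2+\beta^2-(s^2-m^2)\kappa^2\right]+\mathbf e_\perp s\kappa\beta .$$

Suppose the covector is $\kappa\,d(s-n\cdot Q)$, where $Q$ is a fixed on-shell momentum with $n\cdot Q=s$ at the point considered. In the notation of Lemma 1, $\alpha=-\kappa\omega\sinh(\eta-y)$ and $\beta=\kappa Q_\perp$. The square bracket is then $2\kappa^2sQ_\parallel$, so

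$$\operatorname{sym}\mathbf V=\mathbf Q_T\,\operatorname{sym}J .\tag{5}$$

*Step 2: the normal to the edge.* Since $L$ contains no $\mathbf P$ derivatives, we hold $\mathbf P$ fixed. Then $p_1+p_2+\nu$ varies only in its $(t,z)$ components. These components equal $\lambda$ times those of $\nu$, for some $\lambda>0$. Using $\nu\cdot d\nu=0$, we find

$$dM_T^2=2\lambda\,\nu\cdot(dp_1+dp_2).$$

At the point considered, define $Q_i=p_i+(m^2/a_i)\,\nu$. Then $Q_i^2=m^2$ and $n_i\cdot Q_i=s_i$. Holding $Q_i$ fixed and using $p_i\cdot dp_i=0$,

$$2\nu\cdot dp_i=\frac{a_i}{m^2}\,d(2Q_i\cdot p_i)=-\frac{a_i}{s_i}\,d(s_i-n_i\cdot Q_i).$$

So (5) applies to each lepton, with $\kappa_i=-\lambda a_i/s_i\ne0$. Inserting it in (3) gives

$$\operatorname{sym}L\,(dM_T^2)=s_1s_2\kappa_1^2\kappa_2^2\,|\boldsymbol\nu_T|^2\left(1-\frac{m^2}{a_1}-\frac{m^2}{a_2}\right).\tag{6}$$

This is strictly negative, because

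$$\frac{m^2}{a_1}+\frac{m^2}{a_2}\ \ge\ \frac{4m^2}{a_1+a_2}\ \ge\ \frac{4m^2}{M^2}\ >\ 1 .\tag{7}$$

*Step 3: uniqueness.* We use Holmgren's theorem (Ref. [12], Theorem 8.6.5). Suppose a distribution solves a homogeneous linear differential equation with real-analytic coefficients near a point, and vanishes on one side of a $C^1$ surface through that point. If the symbol is nonzero on the normal there, the distribution vanishes in a neighbourhood of the point.

Now $F_S=0$ for $M_T>M$, and $\operatorname{sym}D\neq0$ on the normal by (6). If $DF_S=0$ held in $U$, then $F_S$ would vanish near the edge point. But that point lies in its support. Hence some $\chi$ gives $\int wf_S\ne0$. ∎

The theorem has two consequences.

*Signal rate.* At integrated luminosity $\mathcal L$, the sum of $w$ over all events has mean $\mathcal L\int wf_S$ and finite variance $\mathcal L\int w^2(f_S+f_B)$. Given the signal shape, it is an unbiased measure of the signal cross section for every on-shell background. Its significance grows as $\sqrt{\mathcal L}$ without bound. A counting analysis with background uncertainty $\delta B$ instead saturates at $S/\delta B$.

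*Higgs mass.* The observed distribution satisfies $DF=DF_S$. The support of $DF$ lies in $M_T\le M$ and contains every edge point. Hence

$$M=\max\{M_T(x):\ x\in\operatorname{supp}DF\}.\tag{8}$$

The endpoint of Ref. [5] thus appears with no background on either side of it.

No cut or non-negative classifier weight can do the same. At any regular signal point, choose $\nu_1=a_2\nu/(a_1+a_2)$ and $\nu_2=\nu-\nu_1$. By (7),

$$2p_i\cdot\nu_i=\frac{a_1a_2}{a_1+a_2}<m^2 .$$

Changing each neutrino rapidity at fixed transverse momentum raises this value to $m^2$. Every regular signal event can therefore also come from two on-shell $W$ bosons, and $w$ must take both signs.

### 2.4. An Explicit Subtraction at Equal Azimuth

The spin correlation of Ref. [1] favours a small angle between the leptons. At $\phi_1=\phi_2=\phi$ the cancellation can be written in closed form. Measure $\phi$ from $\mathbf P$, put $P=|\mathbf P|>0$, and define

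$$H=\frac{m^2}{2}\left(\frac1{p_{T1}}+\frac1{p_{T2}}\right)+P\cos\phi ,\tag{9}$$

$$G(H,\phi;\eta_1,\eta_2,\mathbf P)=\int ds_1ds_2\;F\big|_{\phi_1=\phi_2=\phi}\;\delta(H-s_1-s_2-P\cos\phi).$$

Up to a constant, $G$ is the distribution of events weighted by $(p_{T1}p_{T2})^{-4}$. The first term of (9) is a transverse analogue of the variable $M_2$ of Ref. [6].

**Theorem 2.**

(a) For every on-shell source, $G$ is a trigonometric polynomial in $\phi$ of degree at most four.

(b) The signal vanishes for $H<H_0(\cos\phi)$, where

$$H_0(c)=Pc+\frac{2m^2}{M^2}\left[b+\sqrt{b^2-M^2\sinh^2\vartheta}\,\right],\tag{10}$$

$$b=E\cosh\vartheta-Pc,\qquad E=\sqrt{M^2+P^2},\qquad \vartheta=\tfrac12|\eta_1-\eta_2| .$$

The Standard Model signal is nonzero just above $H_0$, provided the production density is positive at the corresponding Higgs momentum. For $M<2m$, $H_0$ is strictly decreasing in $c$.

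*Proof.* (a) At equal azimuth, the delta functions in (2) give

$$H=\omega_1\cosh(\eta_1-y_1)+\omega_2\cosh(\eta_2-y_2).\tag{11}$$

The term $P\cos\phi$ has cancelled $\mathbf e\cdot(\mathbf q_{1T}+\mathbf q_{2T})$, so (11) does not depend on $\phi$. All $\phi$ dependence of $G$ is therefore in $R_q$, which has degree at most four in $\mathbf e$.

(b) Fix $\Sigma=s_1+s_2$ and let $t=p_{T1}+p_{T2}$. Then $t\ge t_0=2m^2/\Sigma$, with equality at $p_{T1}=p_{T2}$. Also $M_{\ell\ell}^2=t\,t_0\sinh^2\vartheta$. The condition $M_T\le M$ reads

$$\sqrt{t^2+t\,t_0\sinh^2\vartheta}+|\mathbf P-t\mathbf e|\le E .$$

The first term has slope at least $1$ in $t$, and the second has slope at least $-1$. So the condition holds for some $t\geq t_0$ exactly when it holds at $t_0$:

$$t_0\cosh\vartheta+|\mathbf P-t_0\mathbf e|\le E .$$

The left side is nondecreasing in $t_0$. It reaches $E$ at the smallest positive root of $t_0^2\sinh^2\vartheta-2bt_0+M^2=0$. With $H=2m^2/t_0+Pc$, this gives (10).

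Just above this value there are points with $M_T<M$, where the neutrino phase space is open and the integrated matrix element is positive. Finally, differentiating (10) gives $dH_0/dc\le P(1-4m^2/M^2)<0$. ∎

Divide $-1\le\cos\phi\le1$ into six equal bins, numbered $k=0,\dots,5$ in increasing $\cos\phi$. Let $N_k=\int d\phi\,|\sin\phi|\,G$ over bin $k$, including both signs of $\phi$.

By (a), the even part of the background is a quartic polynomial in $\cos\phi$. So $N_k^B$ is a quartic polynomial in $k$, and its fifth difference vanishes:

$$\boxed{\,N_5^B=5N_4^B-10N_3^B+10N_2^B-5N_1^B+N_0^B\,}\tag{12}$$

By (b), for $H_0(1)<H<H_0(2/3)$ the signal lies in bin 5 alone. The other five bins are signal-free and determine its background exactly. Equation (12) may be integrated over any window in $H$, $\eta_i$ and $\mathbf P$.

As an example, take $M=125$ GeV, $m=80.4$ GeV, $P=60$ GeV and $|\eta_1-\eta_2|=0.5$. Then (10) gives the window $192\lesssim H\lesssim206$ GeV. In all six bins $\Sigma<267$ GeV, so both leptons have $p_T>12$ GeV and one has $p_T>24$ GeV. These events pass the thresholds of 10 and 20 GeV used in Ref. [1]. Cuts that remove part of the $s_i$ integration, such as a cut on $M_{\ell\ell}$, must not be applied here.

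In practice one averages over $|\phi_1-\phi_2|<\delta\le1$, using the mean azimuth in (9) and a smooth, compactly supported window in $H$ and $\eta_i$. The right side of (11) then acquires the term $\sum_i(\mathbf e-\mathbf e_i)\cdot\mathbf q_{iT}$, of size at most $\delta(\omega_1+\omega_2)/2$. Only a compact set of momenta $q$ can therefore contribute. On that set the violation of (12) is a uniformly smooth function of $\phi_1-\phi_2$ which vanishes at zero. Its symmetric average is $O(\delta^2)$ times the background cross section, with a constant independent of the source.

The statistical cost is substantial. The variance grows as $1/\delta$, and the squares of the six coefficients in (12) sum to 252.

### 2.5. A Narrow Mass Peak above Threshold

The range considered in Ref. [1] extends above $2m\simeq161$ GeV. There, at zero $W$ width, the signal is itself an on-shell source. The mass condition in Theorem 1 therefore cannot be dropped. One can, however, recover the invariant mass of the pair.

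Take parallel leptons, $\eta_1=\eta_2=\eta$, and assume full rapidity coverage. For a trial mass $\mathcal M$, put $\mathcal E=\sqrt{\mathcal M^2+P^2}$ and

$$I(\mathcal M,\mathbf P)=\frac1{\pi^2}\int_0^{\mathcal E}\frac{H\,dH}{\sqrt{\mathcal E^2-H^2}}\int d\eta\int_0^{2\pi}d\phi\,\cos4\phi\;G .\tag{13}$$

**Theorem 3.** For every on-shell source,

$$I(\mathcal M,\mathbf P)=\int d\mu\;c_4(q)\,\theta(\mathcal M-M_{WW})\,\delta^2(\mathbf P-\mathbf q_{1T}-\mathbf q_{2T}),\tag{14}$$

where $c_4$ is bounded when $M_{WW}$ and $P$ are bounded. A Standard Model Higgs boson with $M>2m$ contributes a step at $\mathcal M=M$. Its height is a positive constant times $P^4\,d\sigma_S/d^2\mathbf P$.

*Proof.* The function $R_q(n,n)$ is a homogeneous quartic in $n$. Let $c_4$ be its coefficient of $\cos4\phi$. Only terms with four transverse indices contribute to $c_4$. It is therefore independent of $\eta$ and invariant under longitudinal boosts. Evaluating it at zero pair rapidity shows that it is bounded as stated.

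For parallel leptons, (11) becomes $H=E_T\cosh(\eta-Y)$, where $Y$ is the rapidity of the pair and $E_T^2=M_{WW}^2+P^2$. The $\eta$ integral of the corresponding delta function is $2\theta(H-E_T)/\sqrt{H^2-E_T^2}$. Equation (14) then follows from Abel's integral

$$\int_{E_T}^{\mathcal E}\frac{2H\,dH}{\sqrt{(H^2-E_T^2)(\mathcal E^2-H^2)}}=\pi .$$

For the signal with parallel leptons, $(p_2\cdot\nu_1)(p_1\cdot\nu_2)=m^4/4$ is constant. Only the phase-space factor $s_1^{-2}s_2^{-2}$ remains in $f$. So $R_q(n,n)$ is a positive constant times $(n\cdot q_1)^2(n\cdot q_2)^2$.

The scalar decays isotropically. Averaging over the $W$ direction at fixed Higgs momentum $p_h$ therefore gives

$$k\,(n\cdot p_h)^4=k\left[E\cosh(\eta-Y)-P\cos\phi\right]^4,$$

where $k>0$ depends only on $M$ and $m$. The coefficient of $\cos4\phi$ is $kP^4/8$. ∎

Integrate $I$ over a bounded range of $\mathbf P$. Then $dI/d\mathcal M$ has a delta-function peak at the Higgs mass. The continuum contributes to a window around the peak only through events whose true $M_{WW}$ lies in that window. Its mean contribution therefore tends to zero as the window shrinks, while the signal is unchanged. Unlike the mass estimate of Ref. [1], this requires no approximation for the Higgs transverse momentum or the dineutrino mass.

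### 2.6. Remaining Effects

*Recoil resolution.* Suppose $\mathbf P$ is measured with an independent additive error whose characteristic function is known and has no zeros, as for a Gaussian. The cancellation (4) can still be made exact.

Take $\chi=\chi_0(p_1,p_2)\,\psi(\mathbf P)$, where $\chi_0$ is a test function and the Fourier transform of $\psi$ is smooth and compactly supported. Products span a dense set of test functions, and such $\psi$ are dense in Schwartz space. Some choice therefore keeps $\int wf_S\ne0$.

The operator $D$ is polynomial in $\mathbf P$, so the Fourier transform of $w$ in $\mathbf P$ also has compact support. Dividing it by the characteristic function defines a bounded weight whose mean on smeared events equals the mean of $w$ on true events. This weight respects the lepton cuts, but allows no cut involving the missing momentum. Known lepton efficiencies can be divided out in the same weight.

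*The $W$ width.* Consider the mean of $w$ as a function of the two $W$ virtualities. It vanishes at the double pole. If it is bounded and smooth, its Breit–Wigner average is of order $\Gamma_W/m$. We have not evaluated the coefficient, which may be large for a rapidly oscillating weight. The width also smears the peak of Section 2.5.

*Effects that do not cancel.* Non-resonant diagrams, photon radiation, leptons from $\tau$ decays and misidentified leptons must still be modelled. So must lepton momentum resolution, and isolation requirements that correlate leptons with jets.

## 3. Conclusion

For a Higgs boson below $2M_W$, including the observed one, the on-shell $WW$ background is irreducible event by event but can be cancelled exactly in the mean. One weight removes continuum and top production for all boosts and spin correlations, to all orders in QCD. The signal survives, and its endpoint gives the Higgs mass. At equal lepton azimuth, the integers in (12) replace simulated transfer factors. Above $2M_W$, the transform (13) supplies the narrow peak that the channel otherwise lacks.

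We have not determined the smallest variance these weights can achieve, or the size of the finite-width remainder. Both are needed to decide whether the method reduces the total error at LHC luminosities.
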